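# Atkinson's formula for distributional potentials: the remainder is a variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m$ be the Weyl function of $-d^2/dx^2+q$, where $q=\sigma'$ is any real potential in $H^{-1}_{\rm loc}$. We expand $m$ in a convergent high-energy series. The first term beyond Atkinson's formula is a variance of $\sigma$, and this variance controls all later terms. Consequently, Atkinson's formula holds if and only if $\sigma$ has vanishing mean oscillation at the endpoint. The same criterion characterizes every power-type rate for the remainder. We also determine where the formula holds outside non-real sectors, and we extend its distributional version to all of $H^{-1}_{\rm loc}$.

## 1. Introduction

### Setting

Let $0<b\le\infty$, let $\sigma\in L^2_{\rm loc}[0,b)$ be real, and put $q=\sigma'$. Throughout,
$$z=-k^2,\qquad \kappa=\operatorname{Re}k>0 .$$
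A *non-real sector* is a set $\theta_1\le|\arg k|\le\theta_2$ with $0<\theta_1\le\theta_2<\pi/2$.

As in [4, 11], the equation $-u''+qu=zu$ means
$$u'=\sigma u+u^{[1]},\qquad (u^{[1]})'=(k^2-\sigma^2)u-\sigma u^{[1]}, \tag{1}$$
with $u$ and $u^{[1]}$ locally absolutely continuous. Fix a self-adjoint boundary condition at $b$ if one is needed. For non-real $z$, let $\Psi$ be a nontrivial $L^2$ solution satisfying this condition. The Weyl function is $m(z)=\Psi^{[1]}(0)/\Psi(0)$.

We use two standard facts of Weyl theory; see [4] for the theory in this setting. First, $m$ is holomorphic on the resolvent set of the Dirichlet operator. Second, let $u_D$ be the solution with $u_D(0)=0$ and $u_D^{[1]}(0)=1$. For $0<a<b$, the number $m(z)$ lies in a disc which depends only on $z$ and $\sigma|_{(0,a)}$ and has diameter
$$\Big(|\operatorname{Im}z|\int_0^a|u_D|^2dx\Big)^{-1}. \tag{2}$$

If $q$ is a locally finite signed measure $\chi$ on $[0,b)$, we take $\sigma(x)=\chi([0,x))$. Then $m$ is the Weyl function of [10].

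### Known results

Atkinson [1] proved for $q\in L^1_{\rm loc}$, and Luger, Teschl and Wöhrer [10, Theorem 3.3] proved for measures, that
$$m(z)=-k-\int_{[0,x_0)}e^{-2kx}\,d\chi(x)+o(1/k) \tag{3}$$
in non-real sectors. A related result with a weaker error is in [3]. The paper [10] also proves a version of (3) in the sense of distributions.

For integrable potentials, complete series and Laplace representations are due to Harris [7], Hinton, Klaus and Shaw [8], Simon [12], and Gesztesy and Simon [6]. Atkinson and Fulton [2] treated non-integrable endpoint singularities. Zhang [14] recently obtained expansions near the spectrum for $q\in W^{N,\infty}$.

For general $q\in H^{-1}_{\rm loc}$ there are asymptotic formulas for solutions [11, 13]. The best statement about $m$ that I know of is $m=-k+o(k)$, proved for a somewhat larger class by Eckhardt, Gesztesy, Nichols and Teschl [5, Theorem B.2]. Remark 3.4(ii) of [10] notes that the method of that paper is expected to break down in $H^{-1}_{\rm loc}$. I know of no earlier necessary and sufficient condition for (3), and of no characterization of the size of its remainder, even for integrable $q$.

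### New results

Fix $a\in(0,b)$, and let $\sigma_a=\sigma\mathbf 1_{(0,a)}$, regarded as a function on $(0,\infty)$. Define
$$A(k)=2k\int_0^a e^{-2kx}\sigma\,dx,\qquad V(k)=2k\int_0^a e^{-2kx}\sigma^2dx-A(k)^2,$$
$$R(k)=m(-k^2)+k+A(k).$$
For real $k$, the numbers $A$ and $V$ are the mean and variance of $\sigma_a$ under the probability measure $2ke^{-2kx}dx$. For a measure,
$$\int_{[0,a)}e^{-2kx}d\chi=A(k)+e^{-2ka}\chi([0,a)).$$
Thus Atkinson's formula is the statement $R(k)=o(1/k)$.

For functions on $(0,\infty)$ and $x\ge0$, put
$$Kf(x)=\int_x^\infty e^{-2k(y-x)}f(y)\,dy,\qquad \|f\|_x^2=2\kappa\int_x^\infty e^{-2\kappa(y-x)}|f(y)|^2dy,$$
and let $\|f\|_*=\sup_{x\ge0}\|f\|_x$. Define
$$h_1=\sigma_a-2kK\sigma_a,\qquad h_n=\sum_{j=1}^{n-1}K(h_jh_{n-j}),\qquad T_n(k)=h_n(0)\quad(n\ge2),$$
$$\mu=\kappa^{-1}\|\sigma_a\|_*,\qquad \varepsilon=\kappa^{-1}\sup_{x\ge0}\,\min_{c\in\mathbb R}\|\sigma_a-c\|_x .$$
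Clearly $\varepsilon\le\mu\le(2/\kappa)^{1/2}\|\sigma_a\|_{L^2}$. Absolute continuity of $\int\sigma_a^2$ gives $\mu=o(\kappa^{-1/2})$ as $\kappa\to\infty$.

**Theorem 1 (expansion).** There is $\kappa_0$, depending only on $a$ and a bound for $\|\sigma_a\|_{L^2}$, such that the following hold for $\kappa\ge\kappa_0$.

(a) For non-real $k$,
$$m(-k^2)=-k-A(k)+\frac{V(k)}{2k}+\sum_{n\ge3}T_n(k)+E(k),\qquad |E(k)|\le\frac{32|k|^2}{|\operatorname{Im}k|}e^{-2\kappa a}.$$

(b) We have $T_2(k)=V(k)/(2k)$. With $L=|k|/\kappa$, for all $n\ge2$ and for real or non-real $k$,
$$|T_n(k)|\le2|k|(2\mu)^n,\qquad |T_n(k)|\le\frac{9L^2\,V(\kappa)}{2\kappa}\,(12L\varepsilon)^{n-2}.$$

(c) If the operator is bounded below and $\sigma$ is not a.e. constant on $(0,a)$, then
$$R(t)=\frac{V(t)}{2t}\big(1+o(t^{-1/2})\big),\qquad t\to+\infty .$$

In non-real sectors, dropping $E$ and all $T_n$ with $n>N$ therefore costs $o(|k|^{-(N-1)/2})$. Section 5 shows that this exponent is optimal. In particular, for **every** $q\in H^{-1}_{\rm loc}$ we have $R(k)=o(1)$, and two additional terms restore Atkinson's accuracy:
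$$m(-k^2)=-k-A(k)+\frac{V(k)}{2k}+T_3(k)+o(1/k). \tag{4}$$

To state the main result, define the mean oscillation at the endpoint by
$$D(\ell)=\min_{c\in\mathbb R}\frac1\ell\int_0^\ell|\sigma_a-c|^2dx=\frac1{2\ell^2}\iint_{(0,\ell)^2}|\sigma_a(x)-\sigma_a(y)|^2dx\,dy .$$
Call $\omega:[1,\infty)\to(0,\infty)$ a *gauge* if, for some $C$ and some integer $p\ge0$,
$$\omega(s)\le C\max(s/t,t/s)^p\,\omega(t)\qquad(s,t\ge1).$$
All real powers are gauges, with or without logarithmic factors.

**Theorem 2 (exact criterion).** For a gauge $\omega$, the following are equivalent.

1. $kR(k)=O(\omega(|k|))$ along one ray $\arg k=\theta$, where $0<|\theta|<\pi/2$.
2. $kR(k)=O(\omega(|k|))$ in every non-real sector.
3. $D(1/t)=O(\omega(t))$ as $t\to\infty$.

The same is true with $o$ in place of $O$. The equivalences also hold uniformly over any family of problems with a common $a$ and bounded $\|\sigma_a\|_{L^2}$. In particular,
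$$\boxed{\ \text{Atkinson's formula holds}\iff D(\ell)\to0\ \text{ as }\ell\downarrow0.\ }$$

For a measure the limit $\sigma(0+)$ exists, so (3) is a special case.

In [10], formula (3) is stated under the sole condition $\operatorname{Im}z\to\infty$. A further restriction is needed, and the next theorem identifies it. It also shows that Theorem 2 does not extend beyond sectors.

**Theorem 3 (regions of validity).**

(a) Let $q=\chi$ be a measure and $0<x_0\le a<b$. For non-real $k$ with $\kappa$ above a constant depending only on $a$ and $|\chi|([0,a))$,
$$\begin{aligned}\Big|m+k+\int_{[0,x_0)}e^{-2kx}d\chi\Big|\le{}&\frac2{|k|}\iint_{(0,a)^2}e^{-2\kappa\max(x,y)}\,d|\chi|(x)\,d|\chi|(y)\\&+|\chi|([x_0,a))e^{-2\kappa x_0}+\frac{32|k|^2}{|\operatorname{Im}k|}e^{-2\kappa a}.\end{aligned}$$

(b) Let $b=\infty$ and $\operatorname{Im}z_j\to\infty$. Then (3) holds along $(z_j)$ for every measure if and only if $|k_j|e^{-2\kappa_jx_0}\to0$.

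(c) Let $b=\infty$, $\kappa_j\to\infty$ and $|k_j|/\kappa_j\to\infty$. There is a continuous $\sigma$ supported in $[0,a]$ for which $k_jR(k_j)$ is unbounded.

Finally, let $M(z,x)=\Psi'(x)/\Psi(x)$. For a measure, this is the Weyl function with base point $x$. For $\phi\in C_c^\infty(0,b)$ put
$$R_\phi(k)=\int M(-k^2,x)\phi(x)\,dx+k\int\phi\,dx+\frac{\langle q,\phi\rangle}{2k}.$$
Theorem 3.5 of [10] says that $R_\phi=o(1/k)$ for measures.

**Theorem 4 (distributional version).** For every $q\in H^{-1}_{\rm loc}$, we have $R_\phi(k)=o(1/k)$ in non-real sectors. For $0<\gamma\le\frac12$, the bound $R_\phi(k)=O(|k|^{-1-2\gamma})$ holds there for all $\phi$ if and only if
$$\|\sigma(\cdot+\tau)-\sigma\|_{L^2(J)}=O(\tau^\gamma)\quad(\tau\downarrow0)\quad\text{for every compact interval }J\subset(0,b). \tag{5}$$
In particular, $R_\phi=O(1/z)$ for every measure.

**Ideas used from elsewhere.** Localization by Weyl discs is Atkinson's method. Iterating a Riccati equation is classical for integrable potentials; see [7]. Simon [12] suggests Phragmén–Lindelöf arguments for passing from non-real to negative energies. Killip, Vişan and Zhang [9] used a positive quadratic term that dominates a perturbation series, in their case for perturbation determinants. The main new steps here are the variance identity and the weighted estimate of Section 3, which give such a domination at a single point.

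In Sections 2–4 we write $\sigma$ for $\sigma_a$. The original coefficient enters only through $m$.

## 2. The series and localization

### The truncated problem

We may assume $\mu>0$, since otherwise all $h_n$ vanish and we take $r=w=0$ below. Choose $\kappa_0$ so large that $\mu\le\frac14$. The definition of $\mu$ and the Cauchy–Schwarz inequality give
$$\|K(\sigma f)\|_\infty\le\frac\mu2\|f\|_\infty,\qquad \Big\|\frac1{2k}K(\sigma^2f)\Big\|_\infty\le\frac{\mu^2}4\|f\|_\infty .$$
Let $X$ be the space of continuous functions on $[0,\infty)$ vanishing on $[a,\infty)$, with the supremum norm. For $\lambda\in\mathbb C$ with $\nu:=|\lambda|\mu\le\frac12$, consider the map
$$\Phi(r)=-\lambda K\big(\sigma(1-r^2)\big)+\frac{\lambda^2}{2k}K\big(\sigma^2(1+r)^2\big)$$
on the ball $\|r\|_\infty\le\frac12$ of $X$. There
$$\|\Phi(r)\|_\infty\le\tfrac58\nu+\tfrac9{16}\nu^2\le\nu,$$
and the Lipschitz constant of $\Phi$ is at most $\frac12\nu+\frac34\nu^2\le\frac7{16}$.

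So $\Phi$ has a fixed point $r$ with $\|r\|_\infty\le\nu$. It is holomorphic in $\lambda$, being a uniform limit of polynomial iterates. Since $(Kf)'=2kKf-f$,
$$r'=2kr+\lambda\sigma(1-r^2)-\frac{\lambda^2\sigma^2}{2k}(1+r)^2. \tag{6}$$

Put $w=2kr/(1+r)$ and $h=\lambda\sigma+w$. Then $\|w\|_\infty\le2|k|$, and (6) becomes
$$w'=2kh-h^2. \tag{7}$$
As $w$ vanishes on $[a,\infty)$, this gives $w=K(h^2-2k\lambda\sigma)$, that is,
$$h=\lambda h_1+K(h^2).$$
At $\lambda=0$ we have $h=0$. Comparing Taylor coefficients therefore shows that $h=\sum_{n\ge1}\lambda^nh_n$. Cauchy's estimate for $w$ on the disc $|\lambda|<1/(2\mu)$ gives
$$\|h_n\|_\infty\le2|k|(2\mu)^n\qquad(n\ge2). \tag{8}$$
This proves the first bound in Theorem 1(b).

From now on $\lambda=1$. By (8), the functions $k\mapsto h\in L^2(0,a)$ and $k\mapsto\sum_{n\ge2}T_n$ are holomorphic for $\kappa>\kappa_0$. They are real for real $k$.

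Define
$$g(x)=\int_0^x\Big(\sigma r+\frac{\sigma^2}{2k}(1+r)\Big)dy,\qquad \psi=e^{-kx}(1+r)e^{g}.$$
By (6), $\psi'/\psi=-k+h$. Hence
$$\psi^{[1]}=(w-k)\psi=-ke^{-kx}(1-r)e^g,$$
and (7) shows that $\psi$ solves (1). For $x\ge a$ it is a multiple of $e^{-kx}$. The Weyl function of the truncated problem on $(0,\infty)$ is therefore
$$m_a=-k+w(0)=-k-A(k)+\sum_{n\ge2}T_n(k). \tag{9}$$

### Localization

**Lemma 5.** Suppose the primitives of two problems agree on $(0,a)$. For non-real $k$ with $\kappa\ge\kappa_0$, their Weyl functions differ by at most $32|k|^2e^{-2\kappa a}/|\operatorname{Im}k|$. Here $\kappa_0$ depends only on $a$ and a bound for $\|\sigma\|_{L^2(0,a)}$.

*Proof.* We have $\|r\|_\infty\le\mu$ and $\|g\|_\infty\le\mu\sqrt a\,\|\sigma\|_{L^2}+\|\sigma\|_{L^2}^2/\kappa$. Thus, uniformly on $[0,a]$ and in $\operatorname{Im}k$,
$$\psi=e^{-kx}\big(1+O(\kappa^{-1/2})\big),\qquad \psi^{[1]}=-ke^{-kx}\big(1+O(\kappa^{-1/2})\big).$$
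If $(u,u^{[1]})$ solves (1) with coefficient $-\sigma(a-x)$, then $(u(a-x),-u^{[1]}(a-x))$ solves it with coefficient $\sigma(x)$. Applying the construction to the reflected coefficient thus gives a solution $\tilde\psi$ on $[0,a]$ with
$$\tilde\psi=e^{kx}\big(1+O(\kappa^{-1/2})\big),\qquad \tilde\psi^{[1]}=ke^{kx}\big(1+O(\kappa^{-1/2})\big).$$
The Wronskian is $W=\psi\tilde\psi^{[1]}-\psi^{[1]}\tilde\psi=2k(1+O(\kappa^{-1/2}))$, and
$$u_D=\big(\psi(0)\tilde\psi-\tilde\psi(0)\psi\big)/W.$$
For large $\kappa$ we get $|u_D(x)|\ge e^{\kappa x}/(4|k|)$ on $[a/2,a]$, and so
$$\int_0^a|u_D|^2dx\ge\frac{e^{2\kappa a}}{64\kappa|k|^2}.$$
Insert this and $|\operatorname{Im}z|=2\kappa|\operatorname{Im}k|$ into (2). ∎

Set $E=m-m_a$. Lemma 5 and (9) prove Theorem 1(a), once $T_2$ is identified.

## 3. The variance controls the series

### The quadratic term

Let $v=-2kK\sigma$. Then $h_1=\sigma+v$, $v'=2kh_1$ and $v(0)=-A(k)$. Therefore
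$$(e^{-2kx}v^2)'=2ke^{-2kx}(2vh_1-v^2)=2ke^{-2kx}(h_1^2-\sigma^2).$$
Integration over $(0,\infty)$ gives $-A(k)^2=2kT_2-2k\int_0^a e^{-2kx}\sigma^2dx$. Hence $T_2=V(k)/(2k)$.

### The higher terms

**Lemma 6.** For all $x\ge0$,
$$\|Kf\|_x\le\frac{\|f\|_x}{\kappa},\qquad |K(f_1f_2)(x)|\le\frac{\|f_1\|_x\|f_2\|_x}{2\kappa},\qquad \|K(f_1f_2)\|_x\le\frac{\|f_1\|_*\|f_2\|_x}{\kappa}.$$

*Proof.* The first bound is Young's inequality, because
$$e^{-\kappa y}|Kf(y)|\le\int_y^\infty e^{-\kappa(s-y)}e^{-\kappa s}|f(s)|\,ds.$$
The second is the Cauchy–Schwarz inequality.

For the third, translate and rescale so that $x=0$ and $2\kappa=1$. By Cauchy–Schwarz,
$$|K(f_1f_2)(y)|^2\le\int_0^\infty e^{-t/2}|f_1(y+t)|^2dt\ \int_y^\infty e^{-3(s-y)/2}|f_2(s)|^2ds .$$
Since $e^{-t/2}=e^{-t}+\frac12\int_0^te^{-s/2}e^{-(t-s)}ds$, the first factor equals
$$\|f_1\|_y^2+\frac12\int_0^\infty e^{-s/2}\|f_1\|_{y+s}^2\,ds\le2\|f_1\|_*^2 .$$
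The integral of the second factor against $e^{-y}dy$ is
$$\int_0^\infty2(e^{s/2}-1)e^{-3s/2}|f_2(s)|^2ds\le2\|f_2\|_0^2.$$
Thus $\|K(f_1f_2)\|_0\le2\|f_1\|_*\|f_2\|_0$, as required. ∎

Since $2kK1=1$, we have $h_1=(I-2kK)(\sigma-c)$ for every constant $c$. Hence
$$\|h_1\|_x\le3L\min_c\|\sigma-c\|_x .$$
In particular,
$$\|h_1\|_0^2\le9L^2V(\kappa),\qquad \delta:=\kappa^{-1}\|h_1\|_*\le3L\varepsilon .$$

Let $d_1=1$ and $d_n=\sum_{j=1}^{n-1}d_jd_{n-j}$. These are the Catalan numbers, and $d_n\le4^{n-2}$ for $n\ge2$. The third bound in Lemma 6 gives, by induction,
$$\|h_n\|_x\le d_n\delta^{n-1}\|h_1\|_x\qquad(x\ge0).$$
The second bound then gives
$$|T_n|\le\frac1{2\kappa}\sum_{j=1}^{n-1}\|h_j\|_0\|h_{n-j}\|_0\le\frac{(4\delta)^{n-2}}{2\kappa}\|h_1\|_0^2 .$$
This completes the proof of Theorem 1(b).

We record three consequences. Put $F(k)=k\sum_{n\ge2}T_n(k)$, and fix $\theta<\pi/2$. For $|\arg k|\le\theta$ and $|k|$ large,
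$$|F(k)|\le C_\theta V(\kappa),\qquad \|h\|_x\le6L\min_c\|\sigma-c\|_x. \tag{10}$$
For real $t\to\infty$,
$$F(t)=\tfrac12V(t)\big(1+O(\varepsilon)\big). \tag{11}$$
These statements are uniform for bounded $\|\sigma\|_{L^2}$.

### Proof of Theorem 1(c)

If the operator is bounded below, then $E$ is holomorphic for all $k$ with large real part. On the circle $|k-t|=1$ we have $|(k-t)^2-1|=2|\operatorname{Im}k|$. The maximum principle applied to $((k-t)^2-1)E(k)$ therefore gives $E(t)=O(t^2e^{-2ta})$.

Choose $a'<a$ such that $\sigma$ is not a.e. constant on $(0,a')$. Then
$$V(t)\ge2te^{-2ta'}a'D(a'),\qquad D(a')>0.$$
So $tE(t)/V(t)$ is exponentially small. The claim follows from (11) and $\varepsilon=o(t^{-1/2})$. ∎

## 4. Proof of Theorem 2

Every gauge satisfies $\omega(t)\ge ct^{-p}$ with $c>0$. Exponentially small terms are therefore $o(\omega)$.

**Lemma 7.** Let $0<\theta<\pi/2$, $t_0\ge1$ and $S=\{|k|\ge t_0,\ |\arg k|\le\theta\}$. Let $H$ be holomorphic near $S$, real on the real axis, and satisfy $|H(k)|\le C|k|$ on $S$. If $H=O(\omega(|k|))$ on one boundary ray, then $H(t)=O(\omega(t))$ as $t\to+\infty$. The same holds with $o$, and uniformly over families satisfying the hypotheses uniformly.

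*Proof.* By reflection, $|H(se^{\pm i\theta})|\le\beta(s)\omega(s)$ on both rays. Here $\beta$ is bounded, and it tends to zero in the $o$ case. For $t>t_0$ put
$$H_t(k)=H(k)\Big(\frac{4kt}{(k+t)^2}\Big)^{p+2}.$$
Then $H_t(t)=H(t)$. For $\operatorname{Re}k>0$ we have $|4kt/(k+t)^2|\le4\min(|k|/t,t/|k|)$. In particular, $H_t$ tends to zero at infinity in $S$. The maximum principle gives
$$|H(t)|\le C't^{-p-2}+C'\omega(t)\sup_{s\ge t_0}\beta(s)\min(s/t,t/s)^2 ,$$
where the first term comes from the arc $|k|=t_0$. The supremum is bounded, and it tends to zero if $\beta$ does. ∎

**Lemma 8.** $V(t)=O(\omega(t))$ if and only if $D(1/t)=O(\omega(t))$. The same holds with $o$, and uniformly for bounded $\|\sigma\|_{L^2}$.

*Proof.* Since $V(t)=\min_c2t\int_0^\infty e^{-2tx}|\sigma-c|^2dx$, we have $V(t)\ge2e^{-2}D(1/t)$. This proves one direction.

For the other, write
$$V(t)=2t^2\iint_{(0,\infty)^2} e^{-2t(x+y)}|\sigma(x)-\sigma(y)|^2dx\,dy$$
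and use $e^{-2t(x+y)}\le\int_{\max(x,y)}^\infty2te^{-2t\ell}d\ell$. This gives
$$V(t)\le8\int_0^\infty s^2e^{-2s}D(s/t)\,ds\le4D(1/t)+8\int_1^\infty s^2e^{-2s}D(s/t)\,ds.$$
The last step uses that $\ell^2D(\ell)$ is nondecreasing.

By hypothesis and the bound $D(\ell)\le\|\sigma\|_{L^2}^2/\ell$, we have $D(1/t)\le\beta(t)\omega(t)$ for $t\ge1$. Here $\beta$ is bounded and nonincreasing, and it tends to zero in the $o$ case. For $1\le s\le t$,
$$D(s/t)\le Cs^p\beta(t/s)\,\omega(t).$$
The range $s>t$ contributes $O(e^{-t})$. Dominated convergence finishes the proof. ∎

We now prove Theorem 2. In a non-real sector, $kR(k)-F(k)=kE(k)$ is exponentially small, and $\omega(\kappa)$ is comparable to $\omega(|k|)$.

Condition 3 implies condition 2 by Lemma 8 and (10). Condition 2 trivially implies condition 1.

Assume condition 1. By (10) and $V(\kappa)\le2\kappa\|\sigma\|_{L^2}^2$, Lemma 7 applies to $F$. It gives $F(t)=O(\omega(t))$. By (11), $V(t)\le4F(t)$ for large $t$, so Lemma 8 yields condition 3.

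Each step also holds with $o$, and uniformly over the stated families. ∎

## 5. Consequences and sharpness

**The Sobolev threshold is $-1/2$.** If $\sigma\in H^{1/2}(0,a)$, then
$$D(\ell)\le\frac12\iint_{(0,\ell)^2}\frac{|\sigma(x)-\sigma(y)|^2}{|x-y|^2}dx\,dy\to0 .$$
So Atkinson's formula holds for all $q\in H^{-1/2}$, meaning derivatives of $H^{1/2}$ functions.

The function $\sigma=\log x$ lies in $H^s(0,a)$ for every $s<\frac12$, but $D(\ell)=1$ for $\ell\le a$. Hence the formula fails below this threshold. In this Coulomb case $V(k)\to(\log\Gamma)''(1)=\pi^2/6$, so $R(k)\sim\pi^2/(12k)$. Boundedness of $\sigma$ is not sufficient either, since $D(\ell)\to\frac12$ for $\sigma=\sin(1/x)$.

**Moving the base point.** Apply Theorem 2 to the translates $\sigma(x+\cdot)$. By Lebesgue's differentiation theorem, every $q\in H^{-1}_{\rm loc}$ satisfies Atkinson's formula at almost every base point $x$.

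The bound $R=O(1/k)$ is uniform for $x$ in a compact set exactly when the mean oscillation of $\sigma$ over $(x,x+\ell)$ is uniformly bounded as $\ell\downarrow0$. The bound $o(1/k)$ is uniform exactly when this oscillation tends to zero uniformly. These are the BMO and VMO conditions. The first replaces the total variation bound in [10, Theorem 3.3], and it cannot be weakened.

**White noise.** Let $\sigma$ be Brownian motion. Almost surely, on every ray with $0<|\arg k|<\pi/2$,
$$0<\limsup_{|k|\to\infty}\frac{|k^2R(k)|}{\log\log|k|}<\infty .$$
Indeed, the law of the iterated logarithm gives $D(\ell)=O(\ell\log\log(1/\ell))$. Testing $\sigma$ against the normalized Haar function of $[2^{-n-1},2^{-n}]$ gives $D(2^{-n})\ge2^{-n}\xi_n^2$ for large $n$. The $\xi_n$ are independent, identically distributed, nondegenerate Gaussians, so $\limsup\xi_n^2/\log n>0$ almost surely. Now apply both the $O$ and the $o$ versions of Theorem 2.

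**The truncation exponents are optimal.** Let $\sigma=x^{-\alpha}$ with $0<\alpha<\frac12$, and let $k=t$ be real and large. Since $\sigma_a$ is nonincreasing, $h_1\ge0$, and hence all $h_j\ge0$.

Fix $n\ge2$. By scaling, $h_1\ge ct^\alpha$ on $(0,n/t)$; the truncation at $a$ only increases $h_1$ there. From $h_j\ge K(h_1h_{j-1})$ we get inductively
$$h_j\ge c_jt^{1-j(1-\alpha)}\quad\text{on }\big(0,(n+1-j)/t\big),\qquad j\le n,$$
with $c_j>0$. Taking $n=N+1$ gives $\sum_{j>N}T_j(t)\ge c\,t^{1-(N+1)(1-\alpha)}$.

By Lemma 7, this tail is not $o(|k|^{1-(N+1)(1-\alpha)})$ on any non-real ray. Letting $\alpha\uparrow\frac12$ shows that the exponent $(N-1)/2$ cannot be increased. Taking $N=2$ and $\alpha=\frac13$ shows that $T_3$ cannot be dropped from (4).

## 6. Proof of Theorem 3

**(a)** Let $G(x,y)=(e^{-k|x-y|}-e^{-k(x+y)})/(2k)$ be the free Dirichlet Green function. Put
$$Q(x,y)=e^{k(x-y)}G(x,y)=\frac{e^{-2k(y-x)_+}-e^{-2ky}}{2k},\qquad\text{so that}\qquad |Q(x,y)|\le\frac{e^{-2\kappa(y-x)_+}}{|k|}.$$
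If $|k|\ge2|\chi|((0,a))$, the equation
$$f(x)=1-\int_{(0,a)}Q(x,y)f(y)\,d\chi(y)$$
has a continuous solution with $|f|\le2$, given by the Neumann series.

The function $e^{-kx}f(x)$ solves the Schrödinger equation with potential $\chi|_{[0,a)}$. It equals $1$ at $0$ and is a multiple of $e^{-kx}$ for $x\ge a$. Since $\partial_xG(0,y)=e^{-ky}$, the corresponding Weyl function is
$$\tilde m=-k-\chi(\{0\})-\int_{(0,a)}e^{-2kx}f(x)\,d\chi(x). \tag{12}$$
Substituting the equation for $f$ gives
$$\tilde m+k+\int_{[0,a)}e^{-2kx}d\chi=\iint_{(0,a)^2}e^{-2kx}Q(x,y)f(y)\,d\chi(y)\,d\chi(x).$$
This is bounded by the first term in (a). The second term bounds the integral of $e^{-2kx}$ over $[x_0,a)$. The third bounds $m-\tilde m$, by Lemma 5.

**(b)** Note that $|k_j|\to\infty$. Suppose $|k_j|e^{-2\kappa_jx_0}\to0$. Then $\kappa_j\to\infty$, and we use (a) with $a=2x_0$. The first term is $o(1/k)$ by dominated convergence, and the second is $o(1/k)$ by hypothesis.

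For the third term, note that $|k|^2/|\operatorname{Im}k|\le\sqrt2|k|$ if $|\operatorname{Im}k|\ge\kappa$. Otherwise this quotient is at most $4\kappa^3$, once $\operatorname{Im}z\ge1$. In both cases the third term is $o(1/k)$.

Conversely, take $\chi=\delta_{x_0}$, so that the integral in (3) vanishes. Formula (12) with $a>x_0$ gives
$$m+k=-\frac{e^{-2kx_0}}{1+Q(x_0,x_0)}=-e^{-2kx_0}\big(1+O(1/k)\big).$$
So (3) forces $|k_j|e^{-2\kappa_jx_0}\to0$. For example, (3) fails along $k_j=1-ij$, although $\operatorname{Im}z_j=2j\to\infty$.

**(c)** Let $Y$ be the Banach space of real continuous functions on $[0,a]$ vanishing at both ends, extended by zero. For $\sigma\in Y$ we have $E=0$, $\mu\le\|\sigma\|_\infty/\kappa$ and $|V(k)+A(k)^2|\le L\|\sigma\|_\infty^2$. Put $L_j=|k_j|/\kappa_j$. The first bound in Theorem 1(b) gives
$$2k_jR(k_j)=-A(k_j)^2+O(L_j^2\eta_j),\qquad \eta_j=L_j^{-1}+\kappa_j^{-1}\to0 .$$

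The linear map $\sigma\mapsto A(k_j)$ has norm at least $\frac12L_j(1-e^{-2\kappa_ja})$ on $Y$. By the uniform boundedness principle, $|A(k_j)|/(L_j\eta_j^{1/2})$ is unbounded for some $\sigma\in Y$. Since $L_j^2\eta_j\ge L_j\to\infty$, the sequence $k_jR(k_j)$ is unbounded for this $\sigma$. ∎

## 7. Proof of Theorem 4

Choose $a<b$ and a compact interval $I\subset(0,a)$ containing $\operatorname{supp}\phi$ in its interior. Let $a_0=a-\max I$, and let $w$ and $h=\sigma_a+w$ be as in Section 2.

For $x\in I$, the numbers $\Psi^{[1]}(x)/\Psi(x)$ and $-k+w(x)$ are the Weyl functions of $\sigma(x+\cdot)$ and $\sigma_a(x+\cdot)$. These primitives agree on $(0,a_0)$. By Lemma 5, in non-real sectors,
$$M(-k^2,x)=-k+h(x)+O(|k|e^{-2\kappa a_0}) \tag{13}$$
uniformly for a.e. $x\in I$.

By Fubini's theorem, $\int_I\|h\|_x^2dx\ge\frac12\int_{\operatorname{supp}\phi}|h|^2$ for large $\kappa$. Apply (10) with $c=\sigma(x)$. For $|\arg k|\le\theta<\pi/2$ and $|k|$ large, this gives
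$$\int_{\operatorname{supp}\phi}|h|^2dx\le72L^2\int_0^\infty2\kappa e^{-2\kappa\tau}\|\sigma_a(\cdot+\tau)-\sigma_a\|_{L^2(I)}^2\,d\tau. \tag{14}$$
The right side is $o(1)$ by continuity of translations in $L^2$. Under (5) it is $O(|k|^{-2\gamma})$.

Testing (7) against $\phi$ and using $w=h-\sigma$ on $(0,a)$ yields
$$2k\int h\phi\,dx+\langle q,\phi\rangle=\int h^2\phi\,dx-\int h\phi'\,dx .$$
The same identity for $\phi'$, together with (14), shows that $\int h\phi'\,dx=O(1/k)$. With (13) we obtain
$$2kR_\phi(k)=\int h^2\phi\,dx+O(1/k). \tag{15}$$
Now (14) and (15) prove that $R_\phi=o(1/k)$ and that (5) is sufficient.

For necessity, fix $J$ and choose $\phi\ge0$ equal to $1$ on an open interval $J'\supset J$. The function $H(k)=\int h^2\phi\,dx$ is holomorphic for large $\kappa$ and real for real $k$. By (14) it is bounded in sectors, and by (15) it is $O(|k|^{-2\gamma})$ on non-real rays. Lemma 7 gives, for real $k=t$,
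$$\|h\|_{L^2(J')}^2\le H(t)=O(t^{-2\gamma}).$$

Put $\tau=1/t$. By (7), $w(x+\tau)-w(x)=\int_x^{x+\tau}(2th-h^2)\,dy$. Young's inequality and $\sigma=h-w$ give, for large $t$,
$$\|\sigma(\cdot+\tau)-\sigma\|_{L^2(J)}\le4\|h\|_{L^2(J')}+\tau^{1/2}\|h\|_{L^2(J')}^2=O(\tau^\gamma).$$
This is (5).

Finally, for a measure and small $\tau$, the function $\sigma(\cdot+\tau)-\sigma$ has $L^\infty(J)$ norm at most $|\chi|(J')$ and $L^1(J)$ norm at most $\tau|\chi|(J')$. So (5) holds with $\gamma=\frac12$, and $R_\phi=O(1/z)$. ∎
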